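\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\per}{per}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\begin{center}
\LARGE{Powers of the determinant and the Alon--Tarsi conjecture for semi-Latin squares}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that in every order $k$ the numbers of even and odd semi-Latin squares with $m$ symbols per cell are different, as soon as $m$ is large enough and $mk$ is even. We also prove the corresponding form of Zappa's conjecture, which has no parity condition. This settles the non-vanishing conjectured by Aboud, Belbachir, and Luque for all but finitely many $m$ in each order. Both results come from a theorem on the coefficients of powers of the determinant, whose proof combines congruences at many primes with a lower bound for denominators.
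\end{abstract}

\section{Introduction}

The \emph{sign} of a Latin square is the product of the signs of its rows and columns. Alon and Tarsi \cite{AT} conjectured that in every even order the numbers of even and odd Latin squares are different. In odd orders greater than $1$ these numbers agree, and Zappa \cite{Zap} proposed to count only the squares with a fixed first row and a constant diagonal. For an odd prime $p$, Drisko \cite{Dr1} proved the Alon--Tarsi conjecture in order $p+1$ and Glynn \cite{Gl} proved it in order $p-1$. Zappa's conjecture holds in order $p$ by \cite{Dr2}. Further individual orders have been settled recently, see for example \cite{Jue}.

Aboud, Belbachir, and Luque \cite{ABL} placed both conjectures in a family with two parameters. An \emph{$(m,k)$-semi-Latin square} is a $k\times k$ array of $m$-element subsets of $\{1,\dots,mk\}$ in which every row and every column is a partition of $\{1,\dots,mk\}$. We call $k$ the order and $m$ the multiplicity. If each cell is listed increasingly, then every row and column becomes a permutation, and the sign of the square is the product of these $2k$ signs. The square is \emph{diagonal} if the symbol $1$ lies in all diagonal cells, and \emph{normalized} if the least elements of the cells increase along the first row. We write
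\begin{itemize}
\item $A(m,k)$ for the sum of the signs of all $(m,k)$-semi-Latin squares;
\item $Z(m,k)$ for the sum of the signs of the normalized diagonal ones.
\end{itemize}
Conjecture 3.4 of \cite{ABL} predicts that $A(m,k)$ is non-zero, and in fact positive, whenever $k$ is even. Conjecture 3.5 of \cite{ABL} predicts that $Z(m,k)\neq 0$ for all $m$ and $k$. The same paper proves the first conjecture for $k=2$ and $k=4$, determines the sign of $A(m,3)$, and computes a table of values. In higher orders, congruences give non-vanishing on sparse sets of multiplicities. For instance, Glynn's method applies when $mk+1$ is prime. We know of no order $k\geq 5$ in which all large multiplicities had been treated.

In this paper we treat all large multiplicities in every order. By a \emph{magic square} we mean a $k\times k$ matrix $L$ of non-negative integers whose rows and columns have a common sum $d$, the \emph{line sum}. Let $X=(x_{ij})$ be a matrix of variables, put $X^L=\prod x_{ij}^{L_{ij}}$, and let $c(L)$ be the coefficient of $X^L$ in $\det(X)^d$. Up to non-zero factors, $A(m,k)$ and $Z(m,k)$ are $c(mJ)$ and $c(mJ-I)$, where $J$ is the all-ones matrix. The numbers $c(L)$ do vanish at times: Itoh and Shimoyoshi \cite{IS} showed that for $k\geq 3$ this happens in every line sum $d\geq 1$ such that $d+1$ is not prime. Our first result says that a single non-zero coefficient controls a whole ray.

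\begin{theoremA}\label{thmA}
Let $R$ and $M$ be magic squares of order $k$, and suppose that the line sum of $M$ is even. If $c(R)\neq 0$, then
\[c(R+nM)\neq 0\]
for all sufficiently large $n$.
\end{theoremA}

The proof starts from a congruence of Lucas type. Put $b_j=c(R+jM)$. If $b_n=0$, then the congruence forces most of the large prime factors of $n-j$ to divide $b_j$, for all $j$ up to a small multiple of $n$. The fractions $b_j/(n-j)$ then have a small common denominator. We rule this out by using the differential equation of $\sum b_jz^j$. The tools for the last step are borrowed from transcendence theory: Shidlovskii's zero estimate \cite{Shi} and an interpolation determinant in the manner of Laurent \cite{Lau}.

To apply Theorem \ref{thmA} with $M=2J$, we need one non-zero value of $Z(m,k)$ for each parity of $m$. Glynn's theorem supplies it when $mk$ is even. When $mk$ is odd we prove a new congruence modulo $p^2$, where $p=mk-2$. The outcome is the main result:

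\begin{theoremA}\label{thmB}
For every $k\geq 1$ there is a number $m_0(k)$ such that
\[Z(m,k)\neq 0\qquad\text{for all } m\geq m_0(k).\]
Moreover, if $m\geq m_0(k)$ and $mk$ is even, then the numbers of even and odd $(m,k)$-semi-Latin squares are different.
\end{theoremA}

\begin{remark*}
Theorem \ref{thmB} falls short of the conjectures of \cite{ABL} in two respects. It leaves out finitely many multiplicities in each order, and we give no explicit value of $m_0(k)$. In particular the classical case $m=1$ remains open. It also does not determine the sign of $A(m,k)$.
\end{remark*}

Other statements of Alon--Tarsi type with a large auxiliary parameter are due to Yeliussizov \cite{Yel} and Ercan \cite{Erc}, who apply them to Rota's basis conjecture with repeated bases. Those results concern signed counts which are chosen for that purpose and are different from $A(m,k)$ and $Z(m,k)$.

\subsection*{Application}
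Kumar and Landsberg \cite{KL} showed that the Alon--Tarsi conjecture in order $k$ is equivalent to the non-vanishing of the integral of $\prod g_{ij}$ over $SU(k)$. Our results decide which of the high moments of this function vanish. For $k\geq 2$ and large $m$ we obtain
\[\int_{SU(k)}\Big(\prod_{i,j}g_{ij}\Big)^m\,dg\neq 0\quad\Longleftrightarrow\quad mk\text{ is even}.\]

\section{Preliminaries}

For a matrix $L$ of non-negative integers we put $L!=\prod L_{ij}!$. If $L$ is magic with line sum $d$, then $|c(L)|\leq (k!)^d$, and permuting the rows of $L$ by $\sigma$ multiplies $c(L)$ by $\sgn(\sigma)^d$. Note that $c(0)=1$.

The first formula below is \cite[Theorem 3.14]{ABL}.

\begin{prop}\label{counts}
For all $m,k\geq 1$ we have
\[A(m,k)=(-1)^{m\binom k2}c(mJ),\qquad Z(m,k)=\frac{(-1)^{m\binom k2}}{(k-1)!}\,c(mJ-I).\]
If $mk$ is even, then $c(mJ)=k!\,c(mJ-I)$. If $mk$ is odd and $k>1$, then $c(mJ)=0$.
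\end{prop}

\begin{proof}
Recording the positions of each symbol identifies semi-Latin squares with tuples $(\pi_1,\dots,\pi_{mk})$ of permutations whose matrices add up to $mJ$. By \cite[Proposition 3.13]{ABL}, the sign of the square is $(-1)^{m\binom k2}\prod_a\sgn(\pi_a)$. This gives the first formula.

The diagonal squares are those with $\pi_1=\mathrm{id}$, so their signs add up to $(-1)^{m\binom k2}c(mJ-I)$. The permutations of $\{2,\dots,k\}$ act on the diagonal squares by moving rows and columns simultaneously. This conjugates every $\pi_a$ and hence preserves the sign. Looking at the first row, we see that the action is free and that each orbit contains exactly one normalized square. This gives the second formula.

Finally, let $P_\sigma$ be the matrix of $\sigma$. Expanding one factor of $\det(X)^{mk}$ yields
\[c(mJ)=\sum_\sigma\sgn(\sigma)\,c(mJ-P_\sigma)=\sum_\sigma\sgn(\sigma)^{mk}\,c(mJ-I),\]
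which proves the last two claims.
\end{proof}

The next congruence is due to Glynn \cite{Gl}; see also \cite{IS}.

\begin{theorem}\label{glynn}
Let $p$ be a prime and $L$ a magic square of order $k$ with line sum $p-1$. Then
\[L!\,c(L)\equiv(-1)^k \pmod p.\]
In particular $c(L)\neq 0$.
\end{theorem}

\begin{defn}
A sequence $(b_j)_{j\geq 0}$ of rational numbers is \emph{P-recursive} if there are polynomials $P_0,\dots,P_s\in\Q[t]$, not all zero, such that $\sum_iP_i(t)b_{t+i}=0$ for all large integers $t$.
\end{defn}

An equivalent condition is that $\sum b_jz^j$ satisfies a non-trivial homogeneous linear differential equation with coefficients in $\Q[z]$, see \cite{Sta}.

\begin{prop}\label{precursive}
For any magic squares $R$ and $M$ of order $k$, the sequence $b_j=c(R+jM)$ is P-recursive.
\end{prop}

\begin{proof}
Let $\rho$ and $d$ be the line sums of $R$ and $M$, and let $\mu\geq 1$ be an integer bounding all their entries. Consider the rational power series
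\[\frac{z^\mu X^{\mu J-R}\det(X)^\rho}{1-z^\mu X^{\mu J-M}\det(X)^d}\]
in $k^2+1$ variables, and let $u_t$ be the coefficient of $z^tX^{tJ}$. By Lipshitz's theorem \cite{Lip}, the diagonal coefficients of a rational power series form a P-recursive sequence, so $(u_t)$ is P-recursive. We have $u_{\mu(j+1)}=b_j$, and $u_t=0$ if $\mu\nmid t$. Shift a recurrence for $(u_t)$ so that $P_0\neq 0$, and let $t$ run over the multiples of $\mu$. This gives a non-trivial recurrence for $(b_j)$.
\end{proof}

We will use two general theorems. The first is due to B\'ezivin \cite{Bez} and Methfessel \cite{Met}; see also the introduction of \cite{BBY}.

\begin{theorem}\label{bezivin}
The set of indices at which a P-recursive sequence vanishes is the union of finitely many infinite arithmetic progressions and a set of density zero.
\end{theorem}

The second is a weak form of Shidlovskii's lemma, see \cite[Chapter 3]{Shi} and \cite{BB}.

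\begin{theorem}\label{shidlovskii}
Let $F_1,\dots,F_r\in\Q[[z]]$ be convergent power series whose span over $\Q(z)$ is closed under differentiation. There is a constant $\gamma\geq 1$ with the following property. If $D\geq 1$ and $Q_1,\dots,Q_r\in\Q[z]$ have degree at most $D$, then $\sum Q_iF_i$ is either zero or vanishes at $z=0$ to order at most $\gamma D$.
\end{theorem}

\section{Congruences and a density statement}

The congruence in the next lemma is of a kind that is well known for constant terms of powers of Laurent polynomials, see for example \cite{SvS}.

\begin{lemma}\label{lucas}
Let $p$ be a prime and let $L$ and $M$ be magic squares of order $k$. If the line sum of $L$ is less than $p$, then
\[c(L+pM)\equiv c(L)\,c(M)\pmod p.\]
\end{lemma}

\begin{proof}
Let $l$ and $d$ be the line sums of $L$ and $M$. Modulo $p$ we have
\[\det(X)^{l+pd}\equiv\det(X)^l\det(x_{ij}^p)^d=\sum_{L',M'}c(L')\,c(M')\,X^{L'+pM'},\]
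where $L'$ and $M'$ run over the magic squares with line sums $l$ and $d$. All entries of $L$ and $L'$ are less than $p$. Hence $L'+pM'=L+pM$ holds only for $L'=L$ and $M'=M$.
\end{proof}

For a magic square $M$ we put
\[\mathcal N(M)=\{q\geq 1\mid c(qM)=0\}.\]

\begin{prop}\label{density}
Let $M$ be a magic square with even line sum $d>0$. Then $\mathcal N(M)$ has density zero. In particular
\[\sum_{q\in\mathcal N(M),\;q\leq T}\frac1q=o(\log T)\qquad\text{as }T\to\infty.\]
\end{prop}

\begin{proof}
Let $\mathcal G$ be the set of all $q\geq 0$ with $c(qM)\neq 0$. Lemma \ref{lucas} shows that
\begin{equation}\label{closure}
q,q'\in\mathcal G\quad\Longrightarrow\quad q'+pq\in\mathcal G\ \text{ for all large primes }p.
\end{equation}

We claim that for every prime $\ell$, some element of $\mathcal G$ is not divisible by $\ell$. Choose $q_1$ such that $\ell$ divides neither $q_1$ nor $dq_1+1$. For $\ell=2$ we take $q_1=1$, using that $d$ is even. For $\ell\geq 3$ at most two residue classes are excluded. Now $dq_1+1$ is coprime to $d\ell$, so Dirichlet's theorem gives a prime $dq+1$ with $q\equiv q_1\pmod\ell$. By Theorem \ref{glynn} we have $q\in\mathcal G$, as claimed. In particular $\mathcal G$ has a positive element.

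Fix $w\geq 1$. Taking $p\equiv 1\pmod w$ in \eqref{closure}, we see that the image of $\mathcal G$ in $\Z/w$ is closed under addition. It is therefore a subgroup, and by the claim it is all of $\Z/w$. Given a class $y\in\Z/w$, choose $q,q'\in\mathcal G$ with $q>0$ and $q'\equiv y-q\pmod w$. As $p$ runs over the large primes congruent to $1$ modulo $w$, the numbers $q'+pq$ give infinitely many elements of $\mathcal G$ in the class $y$.

Thus $\mathcal N(M)$ contains no infinite arithmetic progression. By Proposition \ref{precursive} and Theorem \ref{bezivin} it has density zero. The last assertion follows by partial summation.
\end{proof}

\section{Denominators and the proof of Theorem \ref{thmA}}

Throughout this section $(b_j)_{j\geq 0}$ is a P-recursive sequence of integers with infinitely many non-zero terms, such that $|b_j|\leq C^{j+1}$ for some $C\geq 1$. For $1\leq N\leq n$, let $\delta(n,N)$ be the least common denominator of the fractions
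\[\frac{b_j}{n-j},\qquad 0\leq j<N.\]
Our aim is a lower bound for $\delta(n,N)$. We first fix some data which depend only on the sequence.

Put $F=\sum b_jz^j$ and $\theta=z\frac{d}{dz}$. Choose a differential equation
\[g\,\theta^rF=\sum_{i=0}^{r-1}g_i\,\theta^iF,\]
where $r\geq 1$, $g\neq 0$, and the polynomials $g,g_i\in\Z[z]$ have degree at most $e$, with $e\geq 1$. Let $V_D$ be the $\Q$-span of the series
\begin{equation}\label{spanning}
z^a\quad\text{and}\quad z^a\theta^iF,\qquad 0\leq a\leq D,\quad 0\leq i<r.
\end{equation}
Then $g\,\theta V_D\subseteq V_{D+e}$. The identity $g^{i+1}\theta^{i+1}F=g\,\theta(g^i\theta^iF)-i(\theta g)\,g^i\theta^iF$ shows by induction that
\begin{equation}\label{derivatives}
g^i\theta^iF\in V_{ie}\qquad\text{for all }i\geq 0.
\end{equation}
We apply Theorem \ref{shidlovskii} to $1,F,\theta F,\dots,\theta^{r-1}F$. It gives $\gamma\geq 1$ such that for $D\geq 1$, no non-zero element of $V_D$ vanishes to order greater than $\gamma D$. Fix an integer $\kappa>\gamma(3e+2)$.

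Next, identify two rational sequences if they agree for all large $t$. The resulting germs form a vector space over $\Q(t)$. For $i\in\Z$ let $\beta_i$ be the germ of $t\mapsto b_{t+i}$; it is non-zero. Let $s\geq 1$ be minimal such that there is a non-trivial relation
\begin{equation}\label{recurrence}
P_0(t)\beta_0+\dots+P_s(t)\beta_s=0,\qquad P_i\in\Q[t].
\end{equation}
The shift $t\mapsto t+1$ is a semilinear automorphism of the space of germs. Hence any $s$ consecutive $\beta_i$ are linearly independent, and so $P_0P_s\neq 0$. Fix $n_1\geq 0$ such that $P_0P_s$ has no integer root $t\geq n_1$.

\begin{lemma}\label{zero}
Let $h\geq 1$, $D=(e+1)h$, $N=\kappa h$, and $n\geq N+n_1$. Put
\[G=\sum_{j=0}^{N-1}\frac{b_j}{n-j}\,z^j.\]
Suppose that $Q\in\Q[z]$ has degree at most $D$, that $H\in V_D$, and that $QG\equiv H\pmod{z^N}$. Then $Q=0$ and $H=0$.
\end{lemma}

\begin{proof}
The choice of $\kappa$ gives $N>\gamma(2D+e)$. If $Q=0$, then $H$ vanishes to order at least $N$, and so $H=0$. Assume from now on that $Q=\sum Q_az^a\neq 0$, and consider
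\[W=Q^2F-(nQ+\theta Q)H+Q\,\theta H.\]
The operator $\theta$ preserves congruences modulo $z^N$, and $(n-\theta)G\equiv F\pmod{z^N}$. Substituting $QG$ for $H$ we get
\[W\equiv Q^2\big(F-(n-\theta)G\big)\equiv 0\pmod{z^N}.\]
Since $gW\in V_{2D+e}$, it follows that $W=0$. This says that the Laurent series $Y=H/Q$ satisfies $(n-\theta)Y=F$. So for $j>n$ the coefficient of $z^j$ in $Y$ is $b_j/(n-j)$. We compare the coefficients of $z^t$ in $QY=H$ for large $t$. By the definition of $V_D$ we obtain
\begin{equation}\label{germs}
\sum_{a=0}^D\frac{Q_a}{n+a-t}\,\beta_{-a}=\sum_{a=0}^Du_a(t)\,\beta_{-a}
\end{equation}
with polynomials $u_a\in\Q[t]$.

Choose $a_0$ with $Q_{a_0}\neq 0$. Let $\mathcal O\subset\Q(t)$ be the ring of rational functions without a pole at $t=n+a_0$. Let $\Lambda_a$ be the $\mathcal O$-span of $\beta_{-a},\dots,\beta_{s-1-a}$. Shifting \eqref{recurrence} gives
\[P_0(t-a)\beta_{-a}+\dots+P_s(t-a)\beta_{s-a}=0.\]
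For $1\leq a\leq D$ the two outer coefficients are units of $\mathcal O$, because $n+a_0-a\geq n-D\geq n_1$. Hence $\Lambda_a=\Lambda_{a-1}$. So the modules $\Lambda_0,\dots,\Lambda_D$ coincide, and $\Lambda_{a_0}$ contains $\beta_{-a}$ for all $0\leq a\leq D$.

All coefficients in \eqref{germs} lie in $\mathcal O$, except the one with $a=a_0$ on the left. Therefore
\[\frac{1}{n+a_0-t}\,\beta_{-a_0}\in\Lambda_{a_0}.\]
This is impossible, since $\beta_{-a_0}$ is one of the given generators of $\Lambda_{a_0}$ and these are linearly independent over $\Q(t)$.
\end{proof}

\begin{prop}\label{denominator}
There is a constant $C_1$, depending only on the sequence, such that for all $h\geq 1$, $N=\kappa h$, and $n\geq N+n_1$ we have
\[\log\delta(n,N)\geq N\Big(\frac1\kappa\log\frac nN-C_1\Big).\]
\end{prop}

\begin{proof}
We keep the notation of Lemma \ref{zero}. Choose a basis $w_1,\dots,w_v$ of $V_D$ among the series \eqref{spanning}. By Lemma \ref{zero}, the series
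\[w_1,\dots,w_v,\quad g^hG,\ zg^hG,\ \dots,\ z^{h-1}g^hG\]
are linearly independent modulo $z^N$. Write their first $N$ coefficients as the columns of a matrix. Then $v+h\leq N$, and the matrix has a non-zero minor $\Delta$ of size $v+h$. The first $v$ columns are integral, and the last $h$ become integral after multiplication by $\delta(n,N)$. Hence
\begin{equation}\label{lower}
|\Delta|\geq\delta(n,N)^{-h}.
\end{equation}

To bound $\Delta$ from above we use
\[\frac1{n-j}=\sum_{i=0}^{h-1}\frac{j^i}{n^{i+1}}+\Big(\frac jn\Big)^h\frac1{n-j}.\]
It gives
\[G\equiv\sum_{i=0}^{h-1}\frac{\theta^iF}{n^{i+1}}+G^*\pmod{z^N},\qquad\text{where}\quad G^*=\sum_{j=0}^{N-1}\Big(\frac jn\Big)^h\frac{b_j}{n-j}\,z^j.\]
By \eqref{derivatives} we have $z^ag^h\theta^iF\in V_D$ for $0\leq a,i<h$. So replacing $G$ by $G^*$ changes the last $h$ columns by linear combinations of the first $v$, and leaves $\Delta$ unchanged.

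Let $\|g\|$ be the sum of the absolute values of the coefficients of $g$, and put $C_2=2^r\|g\|C$. The entries of the first $v$ columns are at most $N^rC^N\leq C_2^N$ in absolute value. After the replacement, those of the last $h$ columns are at most $\|g\|^hC^N(N/n)^h\leq C_2^N(N/n)^h$. Therefore
\[|\Delta|\leq N!\,C_2^{N^2}(N/n)^{h^2}\leq(2C_2)^{N^2}(N/n)^{h^2}.\]
Together with \eqref{lower} this proves the claim, with $C_1=\kappa\log(2C_2)$.
\end{proof}

We can now compare this bound with the congruences of the previous section.

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $\rho$ and $d$ be the line sums of $R$ and $M$. We may assume $d>0$. Put
\[a_q=c(qM),\qquad b_j=c(R+jM).\]
The sequence $(b_j)$ is P-recursive by Proposition \ref{precursive}, and $|b_j|\leq(k!)^{\rho+jd}$. By Proposition \ref{density} there is $q\geq 1$ with $a_q\neq 0$. Since $b_0\neq 0$, Lemma \ref{lucas} gives $b_{pq}\neq 0$ for all large primes $p$. So Proposition \ref{denominator} applies to $(b_j)$.

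Suppose that $b_n=0$ for infinitely many $n$. Fix an integer $T\geq 2$ and let $n$ tend to infinity through these zeros. Put
\[h=\Big\lfloor\frac n{\kappa T}\Big\rfloor,\qquad N=\kappa h,\qquad y=2dN.\]
Then $n/N\geq T$ and $n/N\to T$. For large $n$, Proposition \ref{denominator} gives
\begin{equation}\label{big}
\log\delta(n,N)\geq N\Big(\frac{\log T}\kappa-C_1\Big).
\end{equation}
For large $n$ we also have
\[y>\sqrt n,\qquad y>\rho+dN,\qquad y\geq n/T,\qquad y>|a_q|\ \text{ for all }q\leq T.\]

Every prime power dividing $\delta(n,N)$ is at most $n$. By the prime number theorem, the primes $p\leq y$ therefore contribute at most $\pi(y)\log n=(2d+o(1))N$ to $\log\delta(n,N)$.

Now let $p>y$ be a prime factor of $\delta(n,N)$. As $p^2>n$, it occurs to the first power, and there is $0\leq j<N$ such that $p$ divides $n-j$ but not $b_j$. Write $n=j+pq$, so that $1\leq q\leq T$. The line sum of $R+jM$ is less than $p$, and Lemma \ref{lucas} gives
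\[0=b_n\equiv b_j\,a_q\pmod p.\]
Thus $p$ divides $a_q$, and since $p>|a_q|$ we get $q\in\mathcal N(M)$. Moreover $(n-N)/q<p\leq n/q$. For each fixed $q$, the prime number theorem shows that the sum of $\log p$ over this interval is $(1+o(1))N/q$. Altogether
\begin{equation}\label{small}
\log\delta(n,N)\leq N\Big(2d+\sum_{q\in\mathcal N(M),\;q\leq T}\frac1q+o(1)\Big).
\end{equation}
Combining \eqref{big} and \eqref{small} and letting $n\to\infty$, we find
\[\frac{\log T}\kappa\leq C_1+2d+\sum_{q\in\mathcal N(M),\;q\leq T}\frac1q.\]
The constants $\kappa$ and $C_1$ do not depend on $T$. For large $T$ this inequality contradicts Proposition \ref{density}.
\end{proof}

\begin{example}
Neither hypothesis of Theorem \ref{thmA} can be dropped. Let $k\geq 3$ be odd, so that $c(mJ)=0$ for all odd $m$. The pair $R=0$, $M=J$ shows that the parity of the line sum matters. For $R=J$ and $M=2J$ the coefficients vanish along the whole ray.
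\end{example}

\section{The congruence at $p=mk-2$ and the proof of Theorem \ref{thmB}}

If $mk$ is odd and greater than $1$, then $mk+1$ is not prime, and we need another source of non-zero coefficients. For odd $k\geq 3$ define
\[\eta_k=k^{k-1}-2\int_0^\infty(k-u)^{k-1}e^{-u}\,du.\]
Since $\int_0^\infty u^ie^{-u}\,du=i!$, the integral is an integer. Hence $\eta_k$ is odd, and in particular $\eta_k\neq 0$.

\begin{prop}\label{seed}
Let $k\geq 3$ be odd, let $m\geq 3$, and suppose that $p=mk-2$ is prime. Then for $L=mJ-I$ we have
\[k^k\,L!\,c(L)\equiv 2^{k-1}\eta_k\,p\pmod{p^2}.\]
In particular $c(mJ-I)\neq 0$ if $p$ does not divide $\eta_k$.
\end{prop}

\begin{proof}
The line sum of $L$ is $p+1$. Put $s=k-1$, and let $X'$ and $K$ be the $s\times s$ matrices obtained from $X$ and $L$ by deleting the first row and column. We have
\[\frac{\partial^2}{\partial x_{11}^2}\det(X)^{p+1}=(p+1)p\,\det(X')^2\det(X)^{p-1}.\]
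Write $\det(X')^2=\sum_U\lambda_UX^U$, where we keep only the non-zero terms. Let $L^-$ be obtained from $L$ by subtracting $2$ from the entry in position $(1,1)$. Each $L^--U$ has non-negative entries because $m\geq 3$, and it is magic with line sum $p-1$. We compare the coefficients of $X^{L^-}$ and multiply by $L^-!$. This gives
\[L!\,c(L)=(p+1)p\sum_U\lambda_U\,L^-!\,c(L^--U).\]
As $k$ is odd, Theorem \ref{glynn} yields
\begin{equation}\label{reduction}
L!\,c(L)\equiv-pE\pmod{p^2},\qquad\text{where}\quad E=\sum_U\lambda_U\frac{L^-!}{(L^--U)!}.
\end{equation}

We now compute the integer $E$, numbering the rows and columns of $X'$ and $K$ from $1$ to $s$. It is obtained from $\det(X')^2$ by replacing, in each monomial, the first power of a variable by the corresponding entry $K_{ij}$ and its square by $K_{ij}^2-K_{ij}$. Thus
\[E=\sum_{\sigma,\tau}\sgn(\sigma)\sgn(\tau)\prod_{i=1}^s\Big(K_{i\sigma(i)}K_{i\tau(i)}-\mathbf 1_{\sigma(i)=\tau(i)}K_{i\sigma(i)}\Big).\]
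Expand the product. Let $S$ be the set of rows in which the first term is chosen and let $S'=\sigma(S)=\tau(S)$. We obtain
\[E=\sum_{|S|=|S'|}\det(K_{S,S'})^2\,\per(-K_{\bar S,\bar S'}),\]
where the bar denotes the complement and $\per$ is the permanent. Put $\nu=|S|$. Since $K=mJ-I$ in size $s$, there are three cases.
\begin{itemize}
\item There are $\binom s\nu$ pairs with $S=S'$. For them the determinant is $\pm(1-m\nu)$ and the permanent is
\[\sum_i\binom{s-\nu}i\,i!\,(-m)^i=\int_0^\infty(1-mu)^{s-\nu}e^{-u}\,du.\]
\item There are $\binom s\nu\nu(s-\nu)$ pairs with $|S\setminus S'|=1$. For them the determinant is $\pm m$ and the permanent is
\[\sum_i\binom{s-\nu-1}i(i+1)!\,(-m)^{i+1}=\int_0^\infty(-mu)(1-mu)^{s-\nu-1}e^{-u}\,du.\]
\item If $|S\setminus S'|\geq 2$, then $K_{S,S'}$ has two equal rows and the term vanishes.
\end{itemize}
Put $W_i=\int_0^\infty(2-mu)^ie^{-u}\,du$. We sum over $\nu$ with the binomial theorem, using
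\[(1-m\nu)^2=1+(m^2-2m)\nu+m^2\nu(\nu-1)\qquad\text{and}\qquad-mu=(2-mu)-2.\]
The result is
\begin{align*}
E&=W_s+(m^2-2m)sW_{s-1}+m^2s(s-1)W_{s-2}+m^2s(s-1)(W_{s-1}-2W_{s-2})\\
&=W_s+(ms-2)\,msW_{s-1}-m^2s(s-1)W_{s-2}.
\end{align*}
Integration by parts gives $miW_{i-1}=2^i-W_i$. Applying this with $i=s-1$ and with $i=s$, we arrive at
\[E=(ms-2)(2^{s-1}-W_s).\]

It remains to reduce modulo $p$. We have $ms-2=p-m$ and $mk\equiv 2\pmod p$. The latter implies
\[k^sW_s=\int_0^\infty(2k-mku)^se^{-u}\,du\equiv 2^s\int_0^\infty(k-u)^se^{-u}\,du\pmod p.\]
Therefore $-k^kE\equiv mk\,(2^{s-1}k^s-k^sW_s)\equiv 2^s\eta_k\pmod p$, and the proposition follows from \eqref{reduction}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
The case $k=1$ is trivial, so let $k\geq 2$. Fix $\epsilon\in\{0,1\}$. We first find $m_\epsilon\geq 1$ with $m_\epsilon\equiv\epsilon\pmod 2$ and $c(m_\epsilon J-I)\neq 0$.

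Suppose that $\epsilon k$ is even. Then $\epsilon k+1$ is coprime to $2k$, so there is a prime $m_\epsilon k+1$ with $m_\epsilon\equiv\epsilon\pmod 2$. Theorem \ref{glynn} gives $c(m_\epsilon J)\neq 0$, and Proposition \ref{counts} gives $c(m_\epsilon J-I)\neq 0$.

Suppose that $\epsilon k$ is odd. Then $k-2$ is coprime to $2k$, so there are infinitely many primes $m_\epsilon k-2$ with $m_\epsilon$ odd. Choose one which exceeds $|\eta_k|$ and has $m_\epsilon\geq 3$. Proposition \ref{seed} gives $c(m_\epsilon J-I)\neq 0$.

Now apply Theorem \ref{thmA} with $R=m_\epsilon J-I$ and $M=2J$, for both values of $\epsilon$. We conclude that $c(mJ-I)\neq 0$ for all large $m$. By Proposition \ref{counts}, this means that $Z(m,k)\neq 0$, and that $A(m,k)\neq 0$ if $mk$ is even.
\end{proof}

\section{An application: Moments of monomials on $SU(k)$}

Let $dg$ be the Haar probability measure on $SU(k)$. The following standard computation underlies the reformulation of the Alon--Tarsi conjecture in \cite{KL}.

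\begin{lemma}\label{haar}
Let $L$ be a magic square of order $k$ with line sum $d$. Then
\[\int_{SU(k)}g^L\,dg=\frac{L!\,c(L)}{\sum_{L'}L'!\,c(L')^2},\]
where $L'$ runs over the magic squares of order $k$ with line sum $d$.
\end{lemma}

\begin{proof}
On the homogeneous polynomials of degree $kd$ in $X$, consider the Hermitian product for which the monomials $X^U$ are orthogonal and have squared norm $U!$. It is invariant under unitary substitutions of the $k^2$ variables, and in particular under $X\mapsto gX$. So averaging over $SU(k)$ is the orthogonal projection onto the invariant polynomials, which are the multiples of $\det(X)^d$. Project $X^L$ and evaluate at $X=I$.
\end{proof}

\begin{cor}
Let $M$ be a magic square of order $k$ with even line sum. Then $\int_{SU(k)}(g^M)^n\,dg\neq 0$ for all large $n$. If $k\geq 2$ and $m\geq m_0(k)$, then
\[\int_{SU(k)}\Big(\prod_{i,j}g_{ij}\Big)^m\,dg\]
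is non-zero if and only if $mk$ is even.
\end{cor}

\begin{proof}
By Lemma \ref{haar}, the first claim is Theorem \ref{thmA} with $R=0$. The second follows in the same way from Theorem \ref{thmB} and Proposition \ref{counts}.
\end{proof}

\section{An example: The orders $3$ and $5$}

We compare Proposition \ref{seed} with two of the values computed in \cite[Remark 3.6]{ABL}. The definition of $\eta_k$ gives
\[\eta_3=9-2\cdot 5=-1,\qquad\eta_5=625-2\cdot 329=-33.\]

For $k=3$ and $m=3$ we have $p=7$ and $Z(3,3)=2240$. By Proposition \ref{counts}, $c(L)=-4480$, so $c(L)/7\equiv 4\pmod 7$. Also $L!=2^3\cdot 6^6\equiv 1\pmod 7$. Hence
\[3^3\,L!\,\frac{c(L)}7\equiv 3\equiv 2^2\eta_3\pmod 7.\]

For $k=5$ and $m=3$ we have $p=13$ and $Z(3,5)=-1551988838400000$. Here $c(L)=24\,Z(3,5)$, so $c(L)/13\equiv 8\pmod{13}$. Also $L!=2^5\cdot 6^{20}\equiv 5\pmod{13}$. Hence
\[5^5\,L!\,\frac{c(L)}{13}\equiv 5\equiv 2^4\eta_5\pmod{13}.\]

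In these two orders, as in every odd prime order, Drisko's theorem \cite{Dr2} would also allow us to start the ray at $m=1$. Proposition \ref{seed} makes Theorem \ref{thmB} independent of Zappa's conjecture in the odd composite orders.

\end{document}
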